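\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fx}{\mathfrak{x}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\numberwithin{equation}{subsection}
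\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Drinfeld Cusp Forms of Arbitrary Rank\\ in Special Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink computed the dimension of the space of Drinfeld cusp forms of rank $r$ for $\BF_q[t]$ when the level is a power of $t$ and the base field has generic characteristic. We prove his formula for every level and over every field in which the level is invertible, in all weights $d\ge\frac32r-1$. In these weights every cusp form modulo a prime lifts. Modulo every prime we also construct cusp forms of weight $r-1$ that do not lift, so the bound is optimal up to the factor~$\frac32$. The main tool is a vanishing theorem of Kodaira type at infinite level.
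\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $A:=\BF_q[t]$, let $F$ be its field of quotients, and let $p$ be its characteristic. Fix a rank $r\ge2$ and a non-constant monic polynomial $N\in A$. For any field $k$ over $A[1/N]$ let $S_{N,d}(k)$ denote the space of Drinfeld cusp forms of rank~$r$, level~$N$ and weight $d$ over~$k$. The field $k$ has \emph{generic characteristic} if $A\to k$ is injective, and \emph{special characteristic} otherwise.

\medskip
{\bf Pink's formula:}
Suppose that $k=F$ and that $N$ is a power of~$t$. Pink \cite[Thm.\;3.5.4]{Pink} showed that for all $d\ge1$
$$\dim_k S_{N,d}(k)\ =\ \frac{|\GL_r(A/N)|}{(q-1)(q^2-1)\cdots(q^r-1)}\cdot\binom{d-1}{r-1}.\leqno(*)$$
His proof uses a $p$-group whose ring of invariants is a polynomial ring, and this ties it to such levels. Here we study $(*)$ for all $N$ and all~$k$.

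\medskip
{\bf The formula in all characteristics:}
Let $I_d$ be the $\BF_q$-span of the rational functions $1/(v_1\cdots v_d)$, where $v_1,\ldots,v_d$ are non-zero linear forms in $r$ variables over $\BF_q$ that span the space of all linear forms. This is a representation of $\GL_r(\BF_q)$.

\begin{Main}\label{A}
Let $d\ge\frac32r-1$. Then the cusp forms of weight $d$ over $A[1/N]$ form a projective module over the group ring $A[1/N][\GL_r(A/N)]$, and for every field $k$ over $A[1/N]$ we have
$$S_{N,d}(A[1/N])\otimes k\ =\ S_{N,d}(k)\ \cong\ \Ind_{\GL_r(\BF_q)}^{\GL_r(A/N)}I_d\otimes_{\BF_q}k.$$
In particular $(*)$ holds. After inverting finitely many primes, depending on $N$ and~$r$, the same is true for all $d\ge1$.
\end{Main}

The bound on $d$ is independent of~$q$, of~$N$ and of the characteristic of~$k$. The formula for all fine intermediate levels follows in Corollary \ref{Fine}.

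\medskip
{\bf Forms that do not lift:}
It is natural to ask whether $(*)$ holds with no restriction at all. The answer is no in every rank and every special characteristic, as the right hand side of $(*)$ vanishes for $d=r-1$:

\begin{Main}\label{B}
For every $r\ge2$ and every maximal ideal $\Fp\subset A$ there is a level $N$ prime to $\Fp$ with $S_{N,r-1}(\overline{A/\Fp})\not=0$.
\end{Main}

These forms are given by a closed formula in Theorem \ref{Exotic}. They resemble Mestre's classical forms of weight one modulo a prime \cite{Edixhoven}.

\medskip
{\bf The method:}
If $t$ divides~$N$, the cusp forms define a sheaf on $\BP^{r-1}$ over $A[1/N]$. By evaluating a Gram determinant at a suitably degenerate Drinfeld module we show that this sheaf is a self-dual vector bundle that commutes with base change. The same determinant settles the case $k=F$, which serves to compute the Euler characteristic.

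The main task is to prove that the higher cohomology vanishes in special characteristic. We have no lift to characteristic zero with which to apply the method of Deligne and Illusie \cite{DI}. Instead we pass to the level $Nt^\infty$, where Hecke correspondences make the ideal of the boundary flat and idempotent. Tensoring with this ideal hides the singularities of the Satake compactification, and one can descend along Frobenius as on a smooth variety. Each cohomological degree costs half a weight, which explains the factor~$\frac32$.

\medskip
{\bf Outlook:}
The best possible statement would be that $(*)$ holds for all $d\not=r-1$. We prove this for $r=2$, and in Theorem \ref{Three} for $r=3$ and $q$ even. In the other cases the weights $1\le d\le r-2$ and $r\le d<\frac32r-1$ remain open at the finitely many exceptional primes. We do not treat other coefficient rings, or primes dividing~$N$.

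\medskip
{\bf Relation with other work:}
The case $N=t$ is due to Pink and Schieder \cite{PS} and Pink \cite{PinkSatake}, and the comparison with analytic forms to Basson, Breuer and Pink \cite{BBP}. In rank~$2$ and weight $d\ge2$, dimension formulas and base change follow from the Riemann--Roch theorem; compare Gekeler \cite{Gekeler} and Hattori \cite{Hattori}. Hartl and Yu \cite{HY} constructed the Satake compactification away from the level in every rank and defined modular forms in special characteristic. We know of no earlier base change theorem for cusp forms of arbitrary level in rank $r\ge3$.

Several tools are borrowed. Lemma \ref{Trick} is Pink's argument with $p$-groups. Subsection \ref{Bounded} uses the basic idea of Faltings's almost mathematics \cite{GR}. Lemma \ref{Test} is a variant of the construction of test elements by Hochster and Huneke \cite{HH}. The Kodaira--Spencer map in Subsection \ref{Cotangent} goes back to Gekeler \cite{GekelerDR}, and Proposition \ref{Asymp} is a bound on Frobenius amplitude in the spirit of Arapura \cite{Arapura}.

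\medskip
{\bf Structure of the paper:}
Section \ref{Sheaf} describes the sheaf of cusp forms over $A[1/N]$. Section \ref{Infinite} proves the vanishing theorem. Section \ref{Special} deduces Theorem \ref{A} and treats the low weights.

\section{The sheaf of cusp forms}
\label{Sheaf}

\subsection{Definitions}

Let $B$ be a localization of $A[1/N]$ or a field over $A[1/N]$, and let $\theta\in B$ be the image of~$t$. For $a\in A\setminus\{0\}$ set $V_a:=(a^{-1}A/A)^{\oplus r}$. Let $C_N$ be the $B$-algebra that represents pairs of a Drinfeld module
$$\phi_t\ =\ \theta+g_1\tau+\ldots+g_r\tau^r,\qquad\hbox{with $\Delta:=g_r$ invertible,}$$
and a level structure $\lambda\colon V_N\to\phi[N]$. It is a finite \'etale Galois extension of $B[g_1,\ldots,g_r,\Delta^{-1}]$. The Galois group $\GL_r(A/N)$ acts by $g(\lambda(v))=\lambda(gv)$. We grade $C_N$ by $\deg g_i=q^i-1$ and $\deg\lambda(v)=-1$.

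\begin{Def}
Let $R_N$ be the integral closure of $B[g_1,\ldots,g_r]$ in~$C_N$, and let $S_N\subset R_N$ be the radical of the ideal $(\Delta)$. Its homogeneous part $S_{N,d}=S_{N,d}(B)$ of degree $d$ is the module of \emph{cusp forms of weight~$d$}.
\end{Def}

Thus $\Proj R_N$ is the Satake compactification over~$B$, and $S_N$ is the ideal of its reduced boundary. For $B=F$ these are the cusp forms of \cite[\S2.11]{Pink}. If $N$ divides~$N'$, and $N'$ is invertible in~$B$, then $S_N$ is the module of invariants in $S_{N'}$ under the kernel of $\GL_r(A/N')\to\GL_r(A/N)$.

For $v\not=0$ set $\rho(v):=\lambda(v)^{-1}$. To an $\BF_q$-subspace $\Lambda\subset V_N$ we attach the $\BF_q$-linear polynomial $e_\Lambda(Z):=Z\prod_{0\not=v\in\Lambda}(1-\rho(v)Z)$. For every divisor $a$ of $N$ we have $\phi_a=a(\theta)e_{V_a}$. Hence all $\rho(v)$ lie in~$R_N$. Logarithmic differentiation gives
\begin{equation}\label{Recip}
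e_\Lambda(\lambda(v))^{-1}\ =\ \sum_{w\in\Lambda}\rho(v+w)\ \in\ R_N\qquad\hbox{for all $v\not\in\Lambda$.}
\end{equation}

\begin{Lem}\label{Wx}
For any prime ideal $x$ of $R_N$ the set $W_x:=\{0\}\cup\{v\not=0\mid\rho(v)\not\in x\}$ is an $A$-submodule of~$V_N$, and $\rho$ modulo $x$ is injective on $W_x\setminus\{0\}$. If $\Delta\in x$, then $W_x\not=V_N$.
\end{Lem}

\begin{Proof}
The set $W_x$ consists of all $v$ for which $\lambda(v)$ lies in the local ring at~$x$. This condition is stable under addition and under~$\phi_t$. For distinct $v,w\in W_x$ the difference $\lambda(v)-\lambda(w)=\lambda(v-w)$ is a unit at~$x$. If $W_x=V_N$, the leading coefficient of~$\phi_N$, which is a power of~$\Delta$, is a unit at~$x$.
\end{Proof}

Let $b_1,\ldots,b_r$ be the standard basis of~$A^{\oplus r}$ and put $X_i:=N^{-1}b_i\in V_N$. By the lemma,
$$\omega\ :=\ \rho(X_1)\cdots\rho(X_r)$$
is a cusp form of weight~$r$.

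\subsection{The trace pairing}
\label{Pairing}

For the rest of Section \ref{Sheaf} we assume that $t$ divides~$N$. Put $v_i:=t^{-1}b_i$ and $\Lambda_i:=\BF_qv_1+\ldots+\BF_qv_i$. Let $G<\GL_r(A/N)$ be the group of all $g$ with $gv_i\in v_i+\Lambda_{i-1}$ for all~$i$. Its index is $\prod_{i=1}^r(q^i-1)$, which is prime to~$p$. The elements $f_i:=e_{\Lambda_{i-1}}(\lambda(v_i))^{-1}\in R_N$ have degree~$1$ and satisfy $e_{\Lambda_i}=(1-f_i^{q-1}\tau)\circ e_{\Lambda_{i-1}}$. Therefore
\begin{equation}\label{Factor}
\phi_t\ =\ \theta\,(1-f_r^{q-1}\tau)\circ\ldots\circ(1-f_1^{q-1}\tau).
\end{equation}
Set $P:=B[f_1,\ldots,f_r]$ and $h:=f_1\cdots f_r$. By a result of Pink and Schieder (see \cite[Thm.\;1.5.4, Prop.\;1.5.5]{Pink}) the $f_i$ are algebraically independent, and the ring $C_N^G=C_t^G$ equals $P[h^{-1}]$. By (\ref{Factor}) the element $h$ divides~$\Delta$, and $\Delta$ divides a power of~$h$. So $R_N$ is the integral closure of $P$ in~$C_N$, and $S_N$ is the radical of~$(h)$. Both are finite reflexive $P$-modules of rank~$|G|$.

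\begin{Lem}\label{TraceLem}
For any subgroup $H<G$ and any $y,y'\in S_N^H$ we have $\sum_{g\in G/H}g(yy')\in h^2P$.
\end{Lem}

\begin{Proof}
Fix~$i$, and let $O$ be the completed strict henselization of $P$ at $(f_i)$. Then $R_N\otimes_PO$ is a product of discrete valuation rings which are Galois over~$O$. We claim that their Galois groups are $p$-groups.

By (\ref{Factor}) the reduction of $\phi$ has rank $r-1$. Tate uniformization \cite[Prop.\;7.2]{Drinfeld} therefore writes $\phi$ as the quotient of a Drinfeld module $\psi$ with good reduction by a Galois stable lattice $L$ of rank~$1$. This gives an exact sequence $0\to\psi[N]\to\phi[N]\to L/NL\to0$. The Galois action is trivial on $\psi[N]$, and on $L$ it is through~$\BF_q^\times$. Since $G$ is unipotent modulo~$t$, it is trivial on $L$ as well. The claim follows.

Thus each factor of $R_N^H\otimes_PO$ is reached from $O$ by a chain of cyclic extensions $O_2/O_1$ of degree~$p$ with purely inseparable residue extension. It suffices to show that $\Tr(\Fm_2^2)\subset\Fm_1^2$ for the maximal ideals in each step. If $\Fm_2=\Fm_1O_2$, this is clear. Otherwise the ramification index is~$p$, and a generator $\gamma$ of the Galois group acts trivially on each $\Fm_2^j/\Fm_2^{j+1}$. Then $\Tr=(\gamma-1)^{p-1}$ maps $\Fm_2^2$ into $\Fm_2^{p+1}\cap O_1=\Fm_1^2$.
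\end{Proof}

We thus have a $P$-valued symmetric pairing
$$\langle y,y'\rangle_H\ :=\ h^{-2}\sum_{g\in G/H}g(yy')$$
on $S_N^H$. We omit the index if $H=1$. We will use it through the following remark: in a torsion free module of rank $e$ over an integral domain, endowed with a bilinear form, any $e$ elements whose Gram determinant is a unit form a basis. Indeed their span has an orthogonal complement, and this has rank~$0$.

\subsection{Degenerate Drinfeld modules}

Fix a subset $J\subset\{1,\ldots,r\}$, and put $s:=r-|J|$ and $W:=\sum_{i\not\in J}AX_i$. Let $K$ be an algebraically closed complete non-archimedean field with value group $\mathbb{R}_{>0}$, valuation ring $O_K$ and maximal ideal~$\Fm_K$. We consider two situations:
\begin{enumerate}
\item[(a)] $s\ge1$, the ring $O_K$ contains an algebraically closed field $\kappa$ over $A[1/N]$, and $\psi$ is a Drinfeld module of rank $s$ over $\kappa$ with a level structure $\mu\colon W\to\psi[N]$. For $|z|>1$ we put $\|z\|:=(\log|z|)^{1/s}$.
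\item[(b)] $s=0$, the field $K$ contains $F$ with $|t|=q$, and $\psi_a:=a$ and $\mu:=0$. For $z\not=0$ we put $\|z\|:=|z|$.
\end{enumerate}
In both cases $\|\psi_a(z)\|=q^{\deg a}\|z\|$.

\begin{Cons}\label{Point}
\rm Let $z_i\in K$ for $i\in J$ satisfy $\|z_i\|<q\|z_j\|$ for all $i,j$, as well as
\begin{equation}\label{Orth}
\Bigl\|\sum\psi_{c_i}(z_i)\Bigr\|\ =\ \max_i\, q^{\deg c_i}\|z_i\|\qquad\hbox{for all $0\not=(c_i)\in A^J$.}
\end{equation}
Then $L:=\sum\psi_{NA}(z_i)$ is a lattice of rank $r-s$. Its exponential function $e_L(z):=z\prod_{0\not=l\in L}(1-z/l)$ satisfies $e_L\circ\psi_t=\phi_t\circ e_L$ for a Drinfeld module $\phi$ of rank~$r$, by \cite[\S\S3,\,7]{Drinfeld}. For $w\in W$ define
$$\textstyle\lambda\bigl(w+\sum c_iX_i\bigr)\ :=\ e_L\bigl(\mu(w)+\sum\psi_{c_i}(z_i)\bigr).$$
We may take all $\deg c_i<\deg N$. The argument of $e_L$ is then smaller than every non-zero element of~$L$, so that
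\begin{equation}\label{Size}
\textstyle\lambda\bigl(w+\sum c_iX_i\bigr)\ \in\ (1+\Fm_K)\cdot\bigl(\mu(w)+\sum\psi_{c_i}(z_i)\bigr).
\end{equation}
In particular $\lambda$ is injective, hence a level structure. We obtain a homomorphism $C_N\to K$, through which we take absolute values of elements of~$C_N$.
\end{Cons}

In case (a), formula (\ref{Size}) shows that $\rho(v)$ reduces to $\mu(v)^{-1}$ for $v\in W$ and to $0$ otherwise. By (\ref{Recip}) the $f_i$ with $i\in J$ therefore reduce to~$0$. The other $f_i$ reduce, in their order, to the corresponding $s$ invariants of $(\psi,\mu)$.

Let $G_W<G$ be the subgroup fixing $W$ pointwise, and let $U_W\triangleleft G_W$ be the subgroup acting trivially on $V_N/W$. Put $\omega_W:=\sum_{u\in U_W}u\omega$.

\begin{Lem}\label{Dominant}
Choose the $z_i$ such that $\|z_i\|>\|z_j\|>q^{-1}\|z_i\|$ for all $i<j$ in~$J$. Then (\ref{Orth}) holds, and $|g\omega_W|<|\omega_W|$ for all $g\in G_W\setminus U_W$. In case (a) we also have $|\omega_W|=|h|$.
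\end{Lem}

\begin{Proof}
The numbers $q^m\|z_i\|$ are pairwise distinct, which gives (\ref{Orth}). Let $W_i:=\{w\in W\mid (N/t)w\in\Lambda_{i-1}\}$. The elements of $U_W$ are given by $X_i\mapsto X_i+w_i$ with arbitrary $w_i\in W_i$ for $i\in J$. By (\ref{Recip}), for all $g\in G_W$ we thus have
$$g\omega_W=\prod_{i\not\in J}\rho(X_i)\cdot\prod_{i\in J}e_{W_i}(\lambda(gX_i))^{-1}\qquad\hbox{and}\qquad|g\omega_W|=\prod_{i\in J}|\lambda(gX_i)|^{-|W_i|}.$$
Write $gX_i=w+\sum_{j\in J}c_jX_j$ with $\deg c_j<\deg N$. Modulo $t$ we have $c_i\equiv1$, and $c_j\equiv0$ for $j>i$. By (\ref{Orth}) and (\ref{Size}) it follows that $|\lambda(gX_i)|\ge|z_i|$, with equality only if $c_i=1$ and all other $c_j=0$. This proves the inequality.

In case (a) we have $|f_i|=1$ for $i\not\in J$. For $i\in J$, every $v\in\Lambda_{i-1}\setminus W$ satisfies $|\lambda(v)|>|\lambda(v_i)|$. Hence
$$|f_i|^{-1}\ =\ |e_{\Lambda_{i-1}}(\lambda(v_i))|\ =\ |\lambda(v_i)|^{|\Lambda_{i-1}\cap W|}\ =\ |z_i|^{q^{s(\deg N-1)}|\Lambda_{i-1}\cap W|}\ =\ |z_i|^{|W_i|}.$$
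Taking the product over $i$ gives $|h|=|\omega_W|$.
\end{Proof}

\subsection{Local structure}

\begin{Lem}\label{Trick}
Let $H$ be a finite $p$-group and $M\to M'$ a homomorphism of $\BF_p[H]$-modules with $M$ free. If it is bijective on $H$-invariants, it is bijective.
\end{Lem}

\begin{Proof}
A module without non-zero $H$-invariants is zero. This applies to the kernel. Since $H^1(H,M)=0$, it then applies to the cokernel.
\end{Proof}

\begin{Thm}\label{Local}
Let $B=A[1/N]$, and let $P'$ be the strict henselization of $P$ at a prime ideal $\Fx$ that does not contain all~$f_i$. Then $S_N\otimes_PP'$ is free of rank one over $P'[G]$, and the pairing $\langle\ ,\ \rangle$ on it is perfect.
\end{Thm}

\begin{Proof}
Let $J:=\{i\mid f_i\in\Fx\}$, and let $\kappa$ be an algebraic closure of the residue field of~$\Fx$. By Subsection \ref{Pairing} in rank $s$ there is a pair $(\psi,\mu)$ over $\kappa$ whose invariants are the residues of the $f_i$ with $i\not\in J$. Take the point from Lemma \ref{Dominant}. It maps $P$ to~$O_K$, and the inverse image of $\Fm_K$ is~$\Fx$. It therefore extends to a homomorphism $R':=R_N\otimes_PP'\to O_K$, which determines a maximal ideal $x$ of~$R'$ with $W_x=W$.

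The ring $R'$ is a finite product of local rings, permuted transitively by~$G$. The stabilizer of $x$ acts trivially on the residue field, so it lies in $G_W$ by Lemma \ref{Wx}. Let $\epsilon\in R'$ be the idempotent of the $G_W$-orbit of~$x$, and put $S':=\epsilon(S_N\otimes_PP')$. Then $S_N\otimes_PP'$ is the orthogonal direct sum of the $gS'$ for $g\in G/G_W$, and $S'$ has rank $|G_W|$.

Set $\Gamma:=G_W/U_W$ and consider the matrix $M:=(\gamma\gamma'\epsilon\omega_W)_{\gamma,\gamma'\in\Gamma}$. By Lemma \ref{Dominant} its entries with $\gamma\gamma'=1$ have absolute value~$|h|$, and all others are smaller. Hence $|\det M|=|h|^{|\Gamma|}$. The Gram determinant of the elements $\gamma\epsilon\omega_W$ under $\langle\ ,\ \rangle_{U_W}$ lies in~$P'$, and its image in $K$ is $h^{-2|\Gamma|}(\det M)^2$. So it is a unit. Thus these elements form a basis of $(S')^{U_W}$, and $\langle\ ,\ \rangle_{U_W}$ is perfect on $(S')^{U_W}$.

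The map $P'[G_W]\to S'$, $\xi\mapsto\xi\epsilon\omega$, is therefore bijective on the invariants of the $p$-group~$U_W$. By Lemma \ref{Trick} it is bijective, which proves the first assertion.

It follows that $\Tr_{U_W}$ identifies the $U_W$-coinvariants of $S'$ with the invariants. For invariant $y$ we have $\langle y,y'\rangle=\langle y,\Tr_{U_W}y'\rangle_{U_W}$. So the map from $S'$ to its dual is bijective on $U_W$-invariants, and Lemma \ref{Trick} gives the second assertion.
\end{Proof}

For any $B$ let $\CS_N$ be the sheaf associated to $S_N$ on $\BP:=\Proj P=\BP^{r-1}_B$. Since $S_N$ is reflexive and $r\ge2$, we have $S_{N,d}=H^0(\BP,\CS_N(d))$.

\begin{Cor}\label{Bundle}
\begin{enumerate}
\item[(a)] The sheaf $\CS_N$ over $B$ is the base change of that over $A[1/N]$.
\item[(b)] It is locally projective over $\CO_\BP[G]$, and $\CS_N^\vee\cong\CS_N(2r)$.
\item[(c)] For any $p$-subgroup $H<G$ it has a finite filtration which begins with $\CS_N^H$ and whose graded pieces are all isomorphic to~$\CS_N^H$.
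\end{enumerate}
\end{Cor}

\begin{Proof}
Over $A[1/N]$, part (b) follows from Theorem \ref{Local}. For any other~$B$, the base change of this vector bundle maps to~$\CS_N$, compatibly with the pairings. Locally its bases have unit Gram determinant, so they map to bases. This proves (a) and (b). By (b) the functor $T\mapsto(\CS_N\otimes_{\BF_p}T)^H$ on $\BF_p[H]$-modules is exact. Applying it to a composition series of $\BF_p[H]$ gives~(c).
\end{Proof}

By (a), it makes no difference whether one defines cusp forms over a field intrinsically, as above, or by pulling back the ideal sheaf of the boundary from the integral model.

\subsection{The generic fiber}

Put $V^0:=\BF_qX_1+\ldots+\BF_qX_r$, whose stabilizer in $\GL_r(A/N)$ is $\GL_r(\BF_q)$. We regard $I_d$ as spanned by the elements $1/(w_1\cdots w_d)$ of the field of quotients of $\Sym V^0$, for non-zero $w_j\in V^0$ that span~$V^0$. By \cite[Thm.\;1.7.3, Cor.\;1.7.4]{Pink} it is free of rank $\binom{d-1}{r-1}$ over the group ring of a Sylow $p$-subgroup of $\GL_r(\BF_q)$. In particular it is projective over $\BF_q[\GL_r(\BF_q)]$. We abbreviate
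$$\Pi_{N,d}\ :=\ \Ind_{\GL_r(\BF_q)}^{\GL_r(A/N)}I_d.$$
Its dimension is the right hand side of~$(*)$, which for $t\,|\,N$ equals $|G|\binom{d-1}{r-1}$.

\begin{Prop}\label{Generic}
\begin{enumerate}
\item[(a)] There is a non-zero $c_N\in A[1/N]$ such that $S_N$ is free over $P[G]$ with basis $\omega$ whenever $c_N$ is invertible in~$B$.
\item[(b)] For all $d\ge1$ we have $S_{N,d}(F)\cong\Pi_{N,d}\otimes F$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Let $c_N$ be the Gram determinant of the elements $g\omega$ for $g\in G$. It has degree~$0$, so it lies in $A[1/N]$. Case (b) of Lemma \ref{Dominant} shows that $\det(gg'\omega)_{g,g'}\not=0$. Hence $c_N\not=0$, and (a) follows.

By Lemma \ref{Wx} the substitution $1/w\mapsto\rho(w)$ maps $I_d$ to~$S_{N,d}$. This yields an equivariant map $\Pi_{N,d}\otimes F\to S_{N,d}(F)$. Both sides have the same dimension by~(a), so it suffices to prove injectivity.

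Suppose that $\sum_gg(y_g)=0$ is a non-trivial relation, where $g$ runs through coset representatives and $y_g\in I_d\otimes F$. After scaling and translating we may assume that all $y_g$ are integral at $t=\infty$ and that $y_1$ has non-zero reduction there. Apply Construction \ref{Point} in case (b) to units $z_i\in O_K$ whose residues are algebraically independent over~$\BF_q$. By (\ref{Size}), $\rho(v)$ reduces to $0$ for $v\not\in V^0$, and to the residue of $1/\sum c_iz_i$ for $v=\sum c_iX_i\in V^0$. If $g\not\in\GL_r(\BF_q)$, then $g$ moves some element of each spanning set out of~$V^0$, so $g(y_g)$ reduces to~$0$. But $y_1$ does not reduce to~$0$, a contradiction.
\end{Proof}

\section{Vanishing at infinite level}
\label{Infinite}

In this section we still assume that $t$ divides~$N$. We fix a maximal ideal $\Fp\subset A$ with $N\not\in\Fp$, take $B=k:=\overline{A/\Fp}$, and put $n:=r-1$.

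\subsection{The tower}
\label{Tower}

Let $V$, $C$, $R$, $S$ be the unions over all $m$ of $V_{Nt^m}$, $C_{Nt^m}$, $R_{Nt^m}$, $S_{Nt^m}$. Put $X:=\Proj R$. This scheme is affine over~$\BP$, and its local rings are normal integral domains. Let $\CI\subset\CO_X$ be the ideal sheaf associated to~$S$. Let $D$ be the divisor of~$\Delta$, which has degree $\delta:=q^r-1$, and let $X^\circ$ be its complement. We identify quasicoherent sheaves on $X^\circ$ with graded $C$-modules. We write $\Fr$ for the absolute $p$-Frobenius.

The kernel of $\GL_r(A/Nt^m)\to\GL_r(A/N)$ is a $p$-group. By Corollary \ref{Bundle} (c) the quotient $\CS_{Nt^m}/\CS_N$ is therefore an iterated extension of copies of~$\CS_N$. Moreover
\begin{equation}\label{Limit}
H^i(X,\CI(d))\ =\ \varinjlim_m H^i(\BP,\CS_{Nt^m}(d)).
\end{equation}
Since $\CS_N$ is a vector bundle, it follows that
\begin{equation}\label{Serre}
H^i(X,\CI(d))=0\qquad\hbox{for $i<n$ and $d\ll0$.}
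\end{equation}

The group $\CG:=\GL_r(\BF_q((t)))$ acts on the tower as follows. An element $g$ with entries in $\BF_q[[t]]$ acts on the $t$-primary part of~$V$, and we let it act trivially on the complement. It is surjective with a finite kernel~$\Lambda$. Define $(\phi',\lambda')$ by
$$\phi'_t\circ e_\Lambda=e_\Lambda\circ\phi_t\qquad\hbox{and}\qquad\lambda'(gv)=e_\Lambda(\lambda(v)).$$
This gives a graded endomorphism $g^*$ of~$C$, which preserves $R$ by (\ref{Recip}). The construction is compatible with products, and $g=t$ gives an automorphism of $C$ and of~$R$. Hence it extends to an action of $\CG$ on $C$ and~$R$, and this preserves~$S$.

\begin{Lem}\label{Roots}
For every $m\ge1$ there is an effective Cartier divisor $D_m$ on $X$ with $q^mD_m=D$, such that finitely many of the sections $g^*\Delta$ for $g\in\CG$ lie in $\CO(\delta)(-D_m)$ and generate this sheaf.
\end{Lem}

\begin{Proof}
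Consider a decomposition $V_{t^m}=\Lambda\oplus H$ with $H\cong A/t^m$. Choose $g$ with kernel~$\Lambda$, and put $\Delta_\Lambda:=g^*\Delta$. We have $\phi_{t^m}=e'\circ e_\Lambda$ for an isogeny $e'\colon\phi'\to\phi$ of degree $q^m$ with leading coefficient
$$u_\Lambda\ =\ \theta^m\prod_{0\not=v\in H}e_\Lambda(\lambda(v))^{-1}\ \in\ R.$$
Comparing leading coefficients in $e'\circ\phi'_t=\phi_t\circ e'$ gives $\Delta_\Lambda^{q^m}=u_\Lambda^\delta\Delta$.

At any point $x\in X$ the reduction of $\phi$ has some rank $s\ge1$, so $W_x\cap V_{t^j}$ has $q^{sj}$ elements for all~$j$. We can therefore choose $H\subset W_x$. Then $e_\Lambda(\lambda(v))$ is regular at $x$ for all $v\in H$, so $u_\Lambda$ does not vanish at~$x$. Thus the open sets $\{u_\Lambda\not=0\}$ cover~$X$. By normality the equations $\Delta_\Lambda$ on them define a Cartier divisor~$D_m$, and every $\Delta_\Lambda$ vanishes on~$D_m$.
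\end{Proof}

By normality $D_m$ is unique, so $\eta D$ is a well-defined Cartier divisor for all $\eta\in\BZ[1/p]$. Also, a function whose $q^m$-th power vanishes on $D$ vanishes on~$D_m$. Hence
\begin{equation}\label{Union}
\CI\ =\ \bigcup_{\eta>0}\CO(-\eta D).
\end{equation}
In particular $\CI$ is flat, $\CI^2=\CI$, and $\Fr^*\CI=\CI$.

A \emph{fractional twist} is an invertible sheaf $\CN=\CO(d)(\eta D)$ with $d\in\BZ$ and $\eta\in\BZ[1/p]$. Its \emph{weight} is $\wt\CN:=d+\delta\eta$. For all large powers $Q$ of $p$ we have $\CN^{Q}\cong\CO(Q\wt\CN)$.

\begin{Lem}\label{Test}
For every power $Q$ of $p$ we have $C^{1/Q}=C\otimes_PP^{1/Q}$ and $h^2R^{1/Q}\subset R\otimes_PP^{1/Q}$.
\end{Lem}

\begin{Proof}
We may work at a finite level, say~$N$. The equality holds because $C_N$ is \'etale over~$P$. As $R_N\otimes_PP^{1/Q}$ is reflexive over~$P$, the inclusion can be checked at the primes of height one of~$P$. There $S_N$ has dual bases $(s_j)$ and $(s'_j)$ for $\langle\ ,\ \rangle$, by Corollary \ref{Bundle}. Every $y\in C_N\otimes_PP^{1/Q}$ then satisfies $h^2y=\sum_j\Tr_G(ys_j)s'_j$. For $y\in R_N^{1/Q}$ the traces lie in the localization of~$P^{1/Q}$.
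\end{Proof}

\subsection{Bounded bundles}
\label{Bounded}

\begin{Def}
An \emph{equivariant bundle} is a finite projective graded $C$-module $E$ with a compatible action of~$\CG$. A \emph{lattice} in $E$ is a $\CG$-stable graded $R$-submodule $L$ with $L[\Delta^{-1}]=E$ that is contained in a finitely generated $R$-submodule. If a lattice exists, we call $E$ \emph{bounded} and put $E^\natural:=\CI\otimes\tilde L=\CI\cdot\tilde L$, where $\tilde L$ is the sheaf on $X$ associated to~$L$.
\end{Def}

For example $C(d)^\natural=\CI(d)$.

\begin{Prop}\label{Exact}
\begin{enumerate}
\item[(a)] The sheaf $E^\natural$ is independent of $L$ and functorial in~$E$.
\item[(b)] Let $0\to E'\to E\to E''\to0$ be an exact sequence of equivariant bundles with $E$ bounded. Then $E'$ and $E''$ are bounded, and $0\to E'^\natural\to E^\natural\to E''^\natural\to0$ is exact.
\item[(c)] Boundedness is preserved by tensor products, by $\Fr^*$ and by~$\Fr_*$. We have $E(d)^\natural=E^\natural(d)$ and $(\Fr_*E)^\natural=\Fr_*(E^\natural)$.
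\end{enumerate}
\end{Prop}

\begin{Proof}
(a) A sum of two lattices is a lattice, so consider lattices $L\subset L'$. Then $\Delta^cL'\subset L$ for some~$c$, and hence $(g^*\Delta)^cL'\subset L$ for all $g\in\CG$. By Lemma \ref{Roots} and (\ref{Union}) this gives $\CI\tilde L'\subset\tilde L$. Therefore $\CI\tilde L'=\CI^2\tilde L'=\CI\tilde L$. Functoriality follows, because adding the image of a lattice to a lattice in the target gives a lattice.

(b) The intersection of $L$ with the direct summand $E'$ and the image of $L$ in $E''$ are lattices, and $\CI$ is flat.

(c) For tensor products and $\Fr^*$ take the image of the corresponding construction on lattices. By Lemma \ref{Test} the module $\Fr_*E$ is finite projective, and $\Fr_*L$ is a lattice in it. The last formula follows from $\Fr^*\CI=\CI$.
\end{Proof}

\subsection{A coarse vanishing theorem}

\begin{Lem}\label{Koszul}
Let $E$ be bounded, $c\ge1$ and $w\in\mathbb{R}$. Assume that multiplication by $(g^*\Delta)^c$ annihilates $H^i(X,E^\natural\otimes\CN)$ for all $g\in\CG$, all $i<n$ and all fractional twists with $\wt\CN\le w$. Then $H^i(X,E^\natural\otimes\CN)=0$ whenever $i<n$ and $\wt\CN\le w-2ic\delta$.
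\end{Lem}

\begin{Proof}
We use induction on~$i$. Put $\CF:=E^\natural\otimes\CN$ and let $\xi\in H^i(X,\CF)$. By (\ref{Union}), $\xi$ comes from a class $\xi'\in H^i(X,\CF(-cD_m))$ for some~$m$. By Lemma \ref{Roots} the sheaf $\CM:=\CO(c\delta)(-cD_m)$ is generated by finitely many sections $(g^*\Delta)^c$, say by $b$ of them. Their Koszul complex is locally split and gives an exact sequence
$$0\longrightarrow\CF\longrightarrow(\CF\otimes\CM)^{\oplus b}\longrightarrow(\CF\otimes\CM^{2})^{\oplus\binom b2}\longrightarrow\ldots$$
The components of the image of $\xi$ in $H^i(X,\CF\otimes\CM)^{\oplus b}$ are the classes $(g^*\Delta)^c\xi'$, which vanish by assumption. For $1\le a\le i$ we have
$$\wt(\CN\otimes\CM^{a+1})\ \le\ w-2ic\delta+(a+1)c\delta\ \le\ w-2(i-a)c\delta.$$
So $H^{i-a}(X,\CF\otimes\CM^{a+1})=0$ by induction. Hence $\xi=0$.
\end{Proof}

\begin{Prop}\label{Coarse}
For every bounded $E$ there exists $w$ such that $H^i(X,E^\natural\otimes\CN)=0$ for all $i<n$ and all fractional twists with $\wt\CN\le w$.
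\end{Prop}

\begin{Proof}
First let $E=C$. For every power $Q=p^a$ choose a graded $P$-linear retraction $P^{1/Q}\to P$. Since $h$ divides~$\Delta$, Lemma \ref{Test} turns this into a homogeneous $R$-linear map $R^{1/Q}\to R$ with $1\mapsto\Delta^2$. Conjugating it by $g$ gives one with $1\mapsto(g^*\Delta)^2$. Thus multiplication by $(g^*\Delta)^2$ on $\CI\otimes\CN$ factors through
$$\CI\otimes\CN\otimes\Fr^a_*\CO_X\ =\ \Fr^a_*(\CI\otimes\CN^Q).$$
If $\wt\CN<0$ and $a$ is large, this sheaf has no cohomology in degrees $<n$ by (\ref{Serre}). So Lemma \ref{Koszul} applies.

A general $E$ is a direct summand of a finite free graded $C$-module. For a lattice $L$ and suitable $c$ and~$d_j$, multiplication by $\Delta^c$ therefore factors as $L\to\bigoplus_jR(d_j)\to L(c\delta)$. Conjugating by $g$ gives the same for $(g^*\Delta)^c$. By the first case, $\bigoplus_j\CI(d_j)\otimes\CN$ has no cohomology in degrees $<n$ when $\wt\CN$ is small enough. So Lemma \ref{Koszul} applies again.
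\end{Proof}

\subsection{The cotangent bundle}
\label{Cotangent}

Since $C$ is ind-\'etale over~$P$, the module $\Omega_{C/k}$ is free with basis $df_1,\ldots,df_r$. By Lemma \ref{Test} we have $h^{2p}R\subset R^p\cdot P$, and so $R\,dR\subset h^{-2p}\sum R\,df_i$. Thus $R\,dR$ is a lattice and $\Omega_{C/k}$ is bounded. The cotangent bundle $\Omega$ of $X^\circ$ is the kernel of the contraction $\Omega_{C/k}\to C$ with the Euler derivation. Put
$$\sK:=\Omega(-1)\qquad\hbox{and}\qquad\sH:=\Omega_{C/k}(-1).$$
Let $s:=\deg\Fp$, and let $\sigma$ be the absolute $q^s$-Frobenius. The next result depends on being in special characteristic.

\begin{Prop}\label{Zip}
There are exact sequences of bounded bundles
$$0\to\sK\to\sH\to C(-1)\to0\qquad\hbox{and}\qquad0\to C(-q^s)\to\sH\to\sigma^*\sK\to0.$$
\end{Prop}

\begin{Proof}
The first holds by definition. We construct the dual of the second. Put $M_i:=C[\tau]\tau^i$, graded by $\deg\tau^j=-q^j$, and define $\partial(y):=y\circ\phi_t-\theta y$. This is a graded $C$-linear endomorphism of each~$M_i$, which acts on $M_i/M_{i+1}=C(q^i)$ as $\theta^{q^i}-\theta$. An element $g\in\CG$ with integral entries and kernel $\Lambda$ acts on $M_i$ by $y\mapsto g^*(y)\circ e_\Lambda$. This commutes with $\partial$ and induces $g^*$ on $M_i/M_{i+1}$. It suffices to check equivariance for such~$g$.

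By division with remainder, $M_1/\partial M_1$ is free with basis $\tau,\ldots,\tau^r$. Since $C$ is ind-\'etale over $k[g_1,\ldots,g_r]$, applying a derivation $\xi$ to the coefficients of $\phi_t$ defines an isomorphism
$$\sH^\vee\longrightarrow M_1/\partial M_1,\qquad\xi\mapsto\xi(\phi_t).$$
Derivations annihilate $q$-th powers. Applying $\xi$ to $e_\Lambda\circ\phi_t=\phi'_t\circ e_\Lambda$ therefore gives
$$\xi(\phi_t)+\partial(\xi(e_\Lambda))\ =\ \xi(\phi'_t)\circ e_\Lambda$$
with $\xi(e_\Lambda)\in M_1$. So the isomorphism is equivariant. It maps the Euler derivation to $-\partial(1)$, and hence $\sK^\vee\cong M_1/\partial M_0$.

Now $\theta^{q^i}\not=\theta$ for $0<i<s$. Thus $\partial$ is bijective on $M_1/M_s$, and $\sH^\vee\cong M_s/\partial M_s$. On the other hand $\theta^{q^s}=\theta$. So $\partial M_s\subset M_{s+1}$, and the equivariant isomorphisms $\sigma^*M_i\to M_{i+s}$, $c\otimes y\mapsto c\tau^s\circ y$, commute with~$\partial$. The sequence
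$$0\to M_{s+1}/\partial M_s\to M_s/\partial M_s\to M_s/M_{s+1}\to0$$
therefore reads $0\to\sigma^*\sK^\vee\to\sH^\vee\to C(q^s)\to0$.
\end{Proof}

A \emph{type} is a functor on vector bundles of the form $\Phi=\bigotimes_\nu(\Fr^{a_\nu})^*\Phi_\nu$, with finitely many factors, where each $\Phi_\nu$ is $\bigwedge^{j_\nu}$ or $\Sym^{j_\nu}$. Its \emph{length} is $\ell(\Phi):=\sum j_\nu$. We write $\Phi'\le\Phi$ if $\Phi'$ arises from $\Phi$ by lowering some of the~$j_\nu$. By Proposition \ref{Exact} every type preserves boundedness.

\begin{Prop}\label{Asymp}
For every type $\Phi$ there exists $w$ such that
$$H^i\bigl(X,((\sigma^a)^*\Phi\sK)^\natural\otimes\CN\bigr)=0$$
for all $a\ge0$, all $i<n-\ell(\Phi)$ and all fractional twists with $\wt\CN\le w$.
\end{Prop}

\begin{Proof}
Choose $w$ as in Proposition \ref{Coarse} for the finitely many bundles $\Phi'\sK$ with $\Phi'\le\Phi$. We prove the assertion for all these $\Phi'$ together by induction on~$a$. It holds for $a=0$ by the choice of~$w$.

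Apply the standard filtrations of exterior and symmetric powers to Proposition \ref{Zip}. By the first sequence, $(\sigma^a)^*\Phi'\sH$ is an iterated extension of bundles $((\sigma^a)^*\Phi''\sK)(-e)$ with $\Phi''\le\Phi'$ and $e\ge0$. If the assertion holds for~$a$, we deduce that $H^i(X,((\sigma^a)^*\Phi'\sH)^\natural\otimes\CN)=0$ for $i<n-\ell(\Phi')$.

By the second sequence, $(\sigma^a)^*\Phi'\sH$ surjects onto $(\sigma^{a+1})^*\Phi'\sK$. The kernel is an iterated extension of bundles $((\sigma^{a+1})^*\Phi''\sK)(-e)$ with $\Phi''<\Phi'$ and $e\ge0$. For these we have $i+1<n-\ell(\Phi'')$. By a second induction, on the length, the kernel thus contributes no cohomology in degree $i+1$. The long exact sequence gives the assertion for $a+1$.
\end{Proof}

\subsection{Descent along Frobenius}

For $c\ge0$ put
$$T^c\ :=\ \begin{cases}\ \bigoplus_{a+2b=c}\ \bigwedge^a\Omega\otimes\Fr^*\Sym^b\Omega&\hbox{if $p$ is odd,}\\[3pt]\ \Sym^c\Omega&\hbox{if $p=2$.}\end{cases}$$
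In both cases $T^c$ is a direct sum of bundles $(\Psi\sK)(e)$, where $\Psi$ is a type with
\begin{equation}\label{Cost}
\ell(\Psi)\le c\qquad\hbox{and}\qquad e\le pc/2.
\end{equation}

\begin{Lem}\label{Descent}
Let $E$ be bounded, $\CN$ a fractional twist and $i\ge0$. If $H^{i-c}(X,(\Fr^*E\otimes T^c)^\natural\otimes\CN^p)=0$ for all $0\le c\le i$, then $H^i(X,E^\natural\otimes\CN)=0$.
\end{Lem}

\begin{Proof}
On $X^\circ$ the Frobenius is finite and faithfully flat. So the Amitsur complex $\mathsf{A}^\bullet$ with terms $\mathsf{A}^j:=(\Fr_*\CO)^{\otimes(j+1)}$ is a locally split resolution of $\CO$ by bounded bundles. Filter $\mathsf{A}^j$ by the powers of the kernel of the multiplication map to $\Fr_*\CO$. This filtration is equivariant, is preserved by the coface maps, and is finite in each degree.

The functions $x_m:=f_m/f_r$ for $1\le m\le n$ form a $p$-basis. Hence $\mathsf{A}^j$ is generated over $\Fr_*\CO$ by the differences of consecutive copies of the~$x_m$, subject only to the vanishing of their $p$-th powers. It follows that the associated graded complex is the image under $\Fr_*$ of the standard cochain complex of the Frobenius kernel of the tangent bundle, viewed as an additive group scheme.

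For a finite dimensional $\BF_p$-vector space~$Y$, the cohomology of the Frobenius kernel of $Y$ is $\GL(Y)$-equivariantly isomorphic to $\Sym Y^\vee$ if $p=2$, and to $\bigwedge Y^\vee\otimes\Sym Y^{\vee(1)}$ if $p$ is odd. Here $Y^\vee$ has degree~$1$ and its Frobenius twist $Y^{\vee(1)}$ has degree~$2$; see \cite[I.4.27]{Jantzen}. Our graded complex is obtained from this one by twisting with the frame bundle. So its kernels and images are vector bundles, and its cohomology in degree $c$ is $\Fr_*T^c$.

By Proposition \ref{Exact} the complex $(E\otimes\mathsf{A}^\bullet)^\natural\otimes\CN$ is thus a filtered resolution of $E^\natural\otimes\CN$. The cohomology sheaves of its associated graded complex are
$$(E\otimes\Fr_*T^c)^\natural\otimes\CN\ =\ \Fr_*\bigl((\Fr^*E\otimes T^c)^\natural\otimes\CN^p\bigr).$$
By assumption the graded complex has no hypercohomology in degree~$i$. As the filtration is finite in each degree, the same holds for the resolution.
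\end{Proof}

\begin{Thm}\label{Vanishing}
For every type~$\Phi$, every $i<n-\ell(\Phi)$ and every fractional twist with $\wt\CN\le-i/2$ we have
$$H^i\bigl(X,(\Phi\sK)^\natural\otimes\CN\bigr)=0.$$
In particular $H^i(X,\CI(d))=0$ for $i<n$ and $d\le-i/2$.
\end{Thm}

\begin{Proof}
We use induction on~$i$. By (\ref{Union}) every class comes from a twist of strictly smaller weight, so we may assume that $\wt\CN<-i/2$.

Let $1\le c\le i$. By (\ref{Cost}) the sheaf $(\Fr^*\Phi\sK\otimes T^c)^\natural\otimes\CN^p$ is a direct sum of sheaves $(\Phi'\sK)^\natural\otimes\CN'$ with
$$i-c\ <\ n-\ell(\Phi')\qquad\hbox{and}\qquad\wt\CN'\ \le\ -\tfrac{p}{2}(i-c)\ \le\ -\tfrac12(i-c).$$
By induction its cohomology in degree $i-c$ vanishes. By Lemma \ref{Descent} it therefore suffices to prove the assertion for $(\Fr^*\Phi,\CN^p)$ in place of $(\Phi,\CN)$, in the same degree~$i$. This pair satisfies the same assumptions. Iterating, we are reduced to the pair $((\sigma^a)^*\Phi,\CN^{q^{sa}})$ for any one~$a$. Since $\wt\CN<0$, Proposition \ref{Asymp} applies when $a$ is large.
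\end{Proof}

\section{Cusp forms in special characteristic}
\label{Special}

\subsection{The dimension formula}

\begin{Thm}\label{Finite}
In the situation of Section \ref{Infinite} we have $H^j(\BP,\CS_N(d))=0$ for all $j\ge1$ and $d\ge r+\frac12(r-1-j)$.
\end{Thm}

\begin{Proof}
By Corollary \ref{Bundle} (b) and Serre duality, $H^j(\BP,\CS_N(d))$ is dual to $H^{n-j}(\BP,\CS_N(r-d))$. So we must show that $H^i(\BP,\CS_N(e))=0$ for $i<n$ and $e\le-i/2$. By induction on $i$ we have $H^{i-1}(\BP,\CS_N(e))=0$. The same then holds for the iterated extension $(\CS_{Nt^m}/\CS_N)(e)$. By (\ref{Limit}) the group $H^i(\BP,\CS_N(e))$ therefore injects into $H^i(X,\CI(e))$, which is zero by Theorem \ref{Vanishing}.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{A}.}
Now $N$ is arbitrary. It suffices to work over the localization $B$ of $A$ at a maximal ideal $\Fp$ with $N\not\in\Fp$. After replacing the generator $t$ by $t+1$ if necessary, we have $t\not\in\Fp$. The invariants of a projective module under a normal subgroup are projective over the quotient group and commute with base change. Also, $\Pi_{N,d}$ is the module of invariants in $\Pi_{Nt,d}$ under the kernel of $\GL_r(A/Nt)\to\GL_r(A/N)$. We may therefore replace $N$ by $Nt$ and assume that $t$ divides~$N$.

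Let $d\ge\frac32r-1$. By Theorem \ref{Finite} and Corollary \ref{Bundle} (a), the vector bundle $\CS_N(d)$ has no higher cohomology on the closed fiber. Hence it has none over~$B$, and its module of global sections $S_{N,d}(B)$ commutes with base change. By Corollary \ref{Bundle} (b) the \v{C}ech complex is a finite right resolution of $S_{N,d}(B)$ by projective $B[G]$-modules. So $S_{N,d}(B)$ is projective over $B[G]$. As $G$ has index prime to~$p$, it is projective over $B[\GL_r(A/N)]$.

Over an algebraically closed field, a projective representation of a finite group is determined by the dimensions of its spaces of homomorphisms to the simple modules, and these modules are defined over $\overline{\BF}_q$. For the fibers of $S_{N,d}(B)$ those dimensions are constant on the connected spectrum of $B\otimes_{\BF_q}\overline{\BF}_q$. By Proposition \ref{Generic} (b) they agree with those of the projective module $\Pi_{N,d}$. So the two representations are isomorphic over $\bar k$, and by the Noether--Deuring theorem over~$k$.

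Finally, invert $t\cdot c_{Nt}$. Then projectivity and base change hold for all $d$ by Proposition \ref{Generic} (a), and we conclude in the same way.\hfill$\square$

\begin{Cor}\label{Fine}
Let $H<\GL_r(A/N)$ be a subgroup whose image modulo some prime factor of $N$ is a $p$-group. For every field $k$ over $A[1/N]$ and every $d\ge\frac32r-1$, the space $S_{N,d}(k)$ is a free $k[H]$-module, and
$$\dim_kS_{N,d}(k)^H\ =\ \frac{[\GL_r(A/N):H]}{(q-1)(q^2-1)\cdots(q^r-1)}\cdot\binom{d-1}{r-1}.$$
\end{Cor}

\begin{Proof}
The group $H$ meets each conjugate of $\GL_r(\BF_q)$ in a $p$-group, and projective modules over $p$-groups are free. By Mackey's formula $\Pi_{N,d}$ is therefore free over $\BF_q[H]$.
\end{Proof}

\subsection{Cusp forms of weight $r-1$}

Let $\Fp\not=(t)$ and $B=k:=\overline{A/\Fp}$. Let $N=tN'$ with $N'$ prime to $t$ and to~$\Fp$. Extend the sequence $f_1,\ldots,f_r$ to all $i\ge1$ by $f_{i+r}:=\theta f_i$. Define $\BF_q$-linear maps $\lambda_i\colon V_{N'}\to C_N$ by
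\begin{equation}\label{Rec}
\lambda_1:=\lambda|V_{N'}\qquad\hbox{and}\qquad\lambda_{i+1}(w):=\lambda_i(w)-f_i^{q-1}\lambda_i(w)^q.
\end{equation}
Their values have degree~$-1$. By (\ref{Factor}) and induction on $i$ we have
\begin{equation}\label{Period}
\lambda_{i+r}(w)\ =\ \theta^{-1}\lambda_i(tw).
\end{equation}
We extend each $\lambda_i$ to a $k$-linear map on $V_{N'}\otimes_{\BF_q}k$.

\begin{Thm}\label{Exotic}
Suppose that $N'$ has roots $x_1,\ldots,x_q\in k$, not necessarily distinct, with $x_1\cdots x_q=\theta$. For each $\nu$ let $w_\nu\in V_{N'}\otimes k$ be an eigenvector of $t$ with eigenvalue~$x_\nu$. Then
$$\beta\ :=\ f_1\cdots f_r\cdot\sum_{i=1}^rf_i^{q-1}\,\lambda_i(w_1)\cdots\lambda_i(w_q)$$
is a cusp form of weight $r-1$. It is non-zero for a suitable choice of the~$w_\nu$.
\end{Thm}

\begin{Proof}
Put $\beta_i:=f_i^{q-1}\prod_\nu\lambda_i(w_\nu)$, which has degree~$-1$. By (\ref{Period}) and the assumption we have $\beta_{i+r}=\theta^{-1}x_1\cdots x_q\,\beta_i=\beta_i$.

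We must show that $|\beta|<1$ for the absolute value attached to any prime of height one of $R_N$ that contains~$h$. Choose $j>r$ with $\epsilon:=|f_j|<1$. Then $|f_i|=\epsilon$ for $i\equiv j$ modulo~$r$, and $|f_i|=1$ otherwise. So we need
\begin{equation}\label{Goal}
|f_j(\beta_j+\beta_{j-1}+\ldots+\beta_{j-r+1})|\ <\ 1.
\end{equation}

Let $w\in V_{N'}$. By (\ref{Period}) the sequence $|\lambda_i(w)|$ is bounded. If $|\lambda_j(w)|>\epsilon^{-1}$, it would tend to infinity by (\ref{Rec}). Hence $|\lambda_j(w)|\le\epsilon^{-1}$. For $i\not\equiv j$, formula (\ref{Rec}) gives $|\lambda_i(w)|\le\max\{1,|\lambda_{i+1}(w)|^{1/q}\}$. Therefore
$$|\lambda_{j-a}(w)|\ \le\ \epsilon^{-1/q^a}\qquad\hbox{for $0\le a<r$.}$$
By linearity these bounds hold on $V_{N'}\otimes k$. They imply that $|f_j\beta_{j-a}|<1$ for $2\le a<r$.

Write $\equiv$ for congruence modulo elements of absolute value $<1$, and put $c:=f_j\lambda_j$. The bounds for $j+r$ in place of $j$ give $c(w)-c(w)^q=f_j\lambda_{j+1}(w)\equiv0$ for $w\in V_{N'}$. Choose $\zeta$ in a valued extension field with $\zeta^q=-f_jf_{j-1}^{q-1}$. Then
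$$(\zeta\lambda_{j-1}(w))^q\ =\ c(w)-f_j\lambda_{j-1}(w)\ \equiv\ c(w)\ \equiv\ c(w)^q.$$
Thus $\zeta\lambda_{j-1}\equiv c$ on $V_{N'}$, and by linearity on $V_{N'}\otimes k$. It follows that
$$f_j\beta_{j-1}\ =\ -\prod_\nu\zeta\lambda_{j-1}(w_\nu)\ \equiv\ -\prod_\nu c(w_\nu)\ =\ -f_j\beta_j.$$
This proves (\ref{Goal}), so $\beta$ is a cusp form.

Now evaluate at a $k$-point of~$C_N$. The $\lambda_i$ for $i\ge1$ span the same space as the maps $w\mapsto\lambda(w)^{q^a}$ for $a\ge0$. Since $\lambda$ is injective, the Moore determinant shows that this is the whole dual of $V_{N'}\otimes k$. The eigenspace for $x_\nu$ has dimension~$r$, so by (\ref{Period}) the maps $\lambda_1,\ldots,\lambda_r$ form a basis of its dual. Choose each $w_\nu$ with $\lambda_1(w_\nu)=1$ and $\lambda_i(w_\nu)=0$ for $2\le i\le r$. Then $\beta$ takes the non-zero value $hf_1^{q-1}$ at this point.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{B}.}
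As before we may assume that $\Fp\not=(t)$. For all but finitely many $x\in k^\times$, neither $x$ nor $\theta x^{1-q}$ is conjugate to $\theta$ over~$\BF_q$. Let $N'$ be the product of their minimal polynomials, and apply Theorem \ref{Exotic} with $x_1=\ldots=x_{q-1}=x$ and $x_q=\theta x^{1-q}$.\hfill$\square$

\medskip
For instance, for $q=2$ and $\Fp=(t+1)$ one can take $N=t(t^2+t+1)$ in every rank.

\subsection{Rank three in characteristic two}

\begin{Thm}\label{Three}
If $r=3$ and $q$ is even, the conclusions of Theorem \ref{A} hold for all weights $d\not=2$.
\end{Thm}

\begin{Proof}
Only $d=1$ and $d=3$ remain. By the proofs of Theorems \ref{A} and \ref{Finite}, it suffices to show that $H^0(X,\CI(1))=0$ and $H^1(X,\CI)=0$ in the situation of Section \ref{Infinite}. By (\ref{Union}) and Proposition \ref{Coarse}, every class in $H^1(X,\CI)$ is annihilated by a power of Frobenius. The kernel of Frobenius is a quotient of $H^0(X,\Fr_*\CI/\CI)$. So it is enough to prove that $H^0(X,\CF)=0$ for $\CF:=\CI(1)$ and for $\CF:=\Fr_*\CI/\CI$. Both sheaves have the form~$E^\natural$, so their sections are determined on~$X^\circ$.

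Let $X_0$ and $\CF_0$ denote the corresponding objects for $N=t$. By Corollary \ref{Bundle} (c) with $H=G$, each $\CS_{t^m}$ is an iterated extension of copies of $\CO_{\BP}(-3)$. Hence $H^0(X_0,\CI(2))=0$ and $H^1(X_0,\CI(1))=0$. As $p=2$, this gives $H^0(X_0,\CF_0(1))=0$ in both cases.

Let $N'$ be the part of $N$ prime to~$t$. We may assume that it is not constant. Suppose first that $y\in H^0(X,\CF)$ is fixed by the stabilizer of $N'^{-1}b_1$ in $\GL_3(A/N')$. Index the translates $y_w$ of $y$ by the orbit of $N'^{-1}b_1$. For each $v$ in the $t$-primary part of~$V$, the sum $\sum_wy_w\rho(v+w)$ is a section of $\CF(1)$ invariant under $\GL_3(A/N')$. By Corollary \ref{Bundle} (b) it comes from a section of $\CF_0(1)$, so it is zero. The Cauchy determinants of the matrix $(1/(\lambda(v)+\lambda(w)))_{v,w}$ are units in~$C$. Hence $y=0$.

It remains to produce such a $y\not=0$, with $N'$ replaced by a power, if $H^0(X,\CF)\not=0$. As in Subsection \ref{Tower}, the union of the spaces $H^0(X,\CF)$ over all powers of $N'$ is a smooth representation of $\prod\GL_3(F_l)$. Here $l$ runs through the prime factors of~$N'$, and $A_l\subset F_l$ denote the completions. The invariants under the first congruence subgroups, which are pro-$p$ groups, contain a simple module for $\prod\SL_3(A/l)$.

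By Steinberg's theorems \cite{Steinberg}, this module is a tensor product of Frobenius twists of copies of the trivial, the standard, the dual and the adjoint representation. Each of these has a non-zero vector fixed by the subgroup $\SL_2$ acting on $b_2,b_3$. We thus obtain a non-zero section fixed by all $\SL_2(A_l)$ and by the first congruence subgroups. Its translate under suitable elements ${\rm diag}(l,1,1)^{\pm1}$ is fixed by the stabilizer of $b_1$ in $\prod\SL_3(A_l)$.

Finally, the Weil pairing \cite{Heiden} maps the moduli space of level $N$ to that of rank one, equivariantly for the determinant. The latter is a torsor under $(A/N)^\times/\BF_q^\times$, on which $(A/N')^\times$ acts freely because $t$ divides~$N$. So $X$ is a disjoint union of open subschemes permuted simply transitively by $\GL_3(A/N')/\SL_3(A/N')$. Restrict our section to one of them on which it is non-zero. The sum of its distinct translates under the stabilizer of $N'^{-1}b_1$ is the required~$y$.
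\end{Proof}

\end{document}
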